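# Besov regularity of local times under α-local nondeterminism: a short proof and a sharp correction

Claude

*Autonomous unpublished manuscript*

**Summary.** The main theorem of Boufoussi and Nachit [BN, Theorem 1.1] asserts an endpoint estimate, their (1.2), and deduces from it the Besov regularity of the local time, their (1.3). **I cannot prove the theorem as printed, because (1.2) is false under its hypotheses.** Section 4 gives a complete counterexample.

I give a short proof of (1.3), with a better exponent and without the moment hypothesis. The same argument proves (1.2) up to an arbitrarily small power of a logarithm, a loss that the counterexample shows to be optimal. It also proves (1.2) exactly under a conditional form of the hypothesis.

## 1. Background and results

Throughout, $X=(X_t)_{t\in[0,1]}$ is a continuous $\mathbb R^d$-valued process, $0<\alpha<1/d$, and
$$\beta=1-d\alpha,\qquad \langle u\rangle=(1+|u|^2)^{1/2},\qquad \hat f(u)=\int e^{iu\cdot x}f(x)\,dx .$$
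The constants $c,C$ are deterministic, and $K$ is random and almost surely finite. All may change from line to line.

For $0=t_0\le t_1<\dots<t_m\le1$, put $\tau_j=t_j-t_{j-1}$ and $\Delta_j=X_{t_j}-X_{t_{j-1}}$. The process is **α-LND** if, for all $m\ge2$ and all integers $k_{j,l}\ge0$, there are $C,\varepsilon>0$ such that
$$\prod_{j=1}^m\prod_{l=1}^d\big(\tau_j^\alpha|v_{j,l}|\big)^{k_{j,l}}\cdot\Big|\mathbb E\,e^{i\sum_{j=1}^m v_j\cdot\Delta_j}\Big|\le C\qquad\text{whenever }t_m-t_1<\varepsilon. \tag{1}$$
In [BN] the $v_{j,l}$ are nonzero. By continuity, (1) extends to all $v_j\in\mathbb R^d$, with $0^0=1$.

Take $v_1=0$ and $k_{1,l}=0$, and sum (1) over all choices $k_{j,l}\in\{0,d+2\}$ for $j\ge2$. This gives the only consequence of (1) that we need:
$$\Big|\mathbb E\,e^{i\sum_{j=2}^m v_j\cdot\Delta_j}\Big|\le C_m\prod_{j=2}^m\langle\tau_j^\alpha v_j\rangle^{-d-2}\qquad\text{whenever }t_m-t_1<\varepsilon_m. \tag{2}$$

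Hypothesis **H** says that $\mathbb E|X_t-X_s|^{p_0}\le C|t-s|^{\alpha p_0}$ for some $p_0>1/\alpha$.

Let $L(\cdot,J)$ denote the continuous occupation density of $X$ on an interval $J$, and write $L(x,t)=L(x,[0,t])$. For $0<h<1$ and $1\le p<\infty$, set
$$M(J)=\sup_xL(x,J),\qquad \Phi_p(h)=h^{-\beta}\Big(\int_0^{1-h}M([r,r+h])^p\,dr\Big)^{1/p}.$$
For $0<\nu<1$, a continuous function $f$ belongs to $\mathbf B^\nu_{p,\infty}$ when
$$[f]_{\nu,p}:=\sup_{0<h<1}h^{-\nu}\|f(\cdot+h)-f\|_{L^p(0,1-h)}<\infty.$$

Theorem 1.1 of [BN] claims that α-LND and **H** imply, almost surely:

* **(A)** $\sup_{0<h<1}\Phi_p(h)<\infty$ for all $p\in[1,\infty)$.
* **(B)** $L(x,\cdot)\in\mathbf B^\beta_{p,\infty}$ for all $x\in\mathbb R^d$ and $p\in[1,\infty)$.

Assertion (A) is their (1.2), since the shifts $h$ and $-h$ give the same norm. Assertion (B) is their (1.3).

### Previous results

The Fourier approach to local times and the notion of local nondeterminism are due to Berman [B]. For strongly locally nondeterministic Gaussian processes such as fractional Brownian motion, Xiao [X] proved $\sup_rM([r,r+h])=O(h^\beta\log^{d\alpha}(1/h))$. Under α-LND and **H**, Boufoussi and Nachit [BN0] obtained joint continuity of $L$, and Hölder continuity in time of every order below $\beta$, uniformly in $x$.

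The only argument I know for (A) and (B) is that of [BN]. It combines moment estimates, the Garsia–Rodemich–Rumsey inequality, spatial grids and chaining. Section 5 identifies an error in it. I could not search the literature, and outside attributions are from memory.

### What is new

**Theorem 1.** *Let $X$ be α-LND. Hypothesis **H** is not assumed. Then $X$ has a jointly continuous local time, and the following hold.*

1. *Almost surely, for all $p\in[1,\infty)$ and $0<\nu<\beta+d\alpha/p$,*
$$\sup_x\,[L(x,\cdot)]_{\nu,p}<\infty.$$
*In particular, (B) holds.*
2. *For all $p,q\in[1,\infty)$ we have $\sup_h\mathbb E\,\Phi_p(h)^q<\infty$. Almost surely, for all $p\in[1,\infty)$ and $\eta>0$,*
$$\sup_{0<h<1}\frac{\Phi_p(h)}{\log^\eta(e/h)}<\infty.$$
3. *Let $(\mathcal F_t)$ be the filtration of $X$. If (2) holds with $\mathbb E[\,\cdot\mid\mathcal F_{t_1}]$ in place of $\mathbb E$, with deterministic constants, then (A) holds.*

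**Theorem 2.** *Let $d\ge1$ and $0<\alpha<1/d$. Let $w:(0,1)\to[1,\infty)$ satisfy $w(h)=O(\log^\eta(1/h))$ as $h\to0$, for every $\eta>0$. There is a continuous α-LND process with $X_0=0$, satisfying **H** for every $p_0$, such that almost surely*
$$\limsup_{h\to0}\frac{\Phi_p(h)}{w(h)}=\infty\qquad\text{for all }p\in[1,\infty).$$
*The case $w\equiv1$ disproves (A).*

The proof of Theorem 1 uses no result from [BN] or [BN0]. Its one analytic tool is the classical Sobolev embedding [S, Chapter V]:

> Let $1<m<\infty$ and $\theta>d/m$. If $f$ is a tempered distribution on $\mathbb R^d$ with $(1-\Delta)^{\theta/2}f\in L^m$, then $f$ is a bounded continuous function and $\|f\|_\infty\le C\|(1-\Delta)^{\theta/2}f\|_m$.

## 2. One moment estimate

The simplification is to integrate over the space variable before taking expectations. The frequencies then sum to zero, so only increments of $X$ appear. We never need to locate the path, which removes both **H** and the chaining.

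The computation is a weighted form of the classical Fourier formula for self-intersection local times. Measuring occupation densities in Sobolev norms is also an old idea, going back to Berman.

**Lemma.** *Assume (2) for times in an interval $J=[a,a+h]$. Then almost surely $X$ has a bounded continuous occupation density on $J$, and for every $q\ge1$,*
$$\mathbb E\,M(J)^q\le Ch^{q\beta}.$$
*Here $C$ depends only on $q,d,\alpha$ and the constants in (2).*

**Proof.** Fix $\theta\in(0,1)$ with $\alpha(d+2\theta)<1$. It suffices to treat $q=m$, where $m>d/\theta$ is an even integer. Cutting $J$ into a bounded number of pieces, we may assume $h<\varepsilon_m$.

The process $Y_s=h^{-\alpha}X_{a+hs}$ satisfies (2), for this $m$, at all ordered times in $[0,1]$. Let $\mu$ be its occupation measure on $[0,1]$. For $\delta>0$, define a real Schwartz function $g_\delta$ by
$$\hat g_\delta(u)=\langle u\rangle^\theta e^{-\delta|u|^2}\int_0^1e^{iu\cdot Y_s}\,ds .$$
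Since $m$ is even,
$$\|g_\delta\|_m^m=\int g_\delta^m=(2\pi)^{-d(m-1)}\int_{u_1+\dots+u_m=0}\ \prod_{j=1}^m\hat g_\delta(u_j)\,du_2\cdots du_m .$$
Take expectations, using the Gaussian factors to justify Fubini's theorem, and order the times by symmetry:
$$\mathbb E\|g_\delta\|_m^m\le C\int_{0<s_1<\dots<s_m<1}\int_{u_1+\dots+u_m=0}\ \prod_{j=1}^m\langle u_j\rangle^\theta\,\Big|\mathbb E\,e^{i\sum_ju_j\cdot Y_{s_j}}\Big|\,du\,ds .$$
Substitute $u_j=v_j-v_{j+1}$, with $v_1=v_{m+1}=0$. The Jacobian is $1$, and
$$\sum_{j=1}^mu_j\cdot Y_{s_j}=\sum_{j=2}^mv_j\cdot(Y_{s_j}-Y_{s_{j-1}}),\qquad \prod_{j=1}^m\langle u_j\rangle^\theta\le C\prod_{j=2}^m\langle v_j\rangle^{2\theta}.$$
Now apply (2), and use $\langle v\rangle\le s^{-\alpha}\langle s^\alpha v\rangle$ for $0<s\le1$:
$$\begin{aligned}
\mathbb E\|g_\delta\|_m^m&\le C\Big(\int_0^1\!\int_{\mathbb R^d}\langle v\rangle^{2\theta}\langle s^\alpha v\rangle^{-d-2}\,dv\,ds\Big)^{m-1}\\
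&\le C\Big(\int_0^1s^{-\alpha(d+2\theta)}\,ds\int_{\mathbb R^d}\langle y\rangle^{2\theta-d-2}\,dy\Big)^{m-1}.
\end{aligned}$$
This bound is finite and independent of $\delta,a,h$.

By Fatou's lemma, $G=\liminf_n\|g_{1/n}\|_m$ satisfies $\mathbb EG^m\le C$. As $\delta\to0$, we have $g_\delta\to(1-\Delta)^{\theta/2}\mu$ in distributions. Weak compactness in $L^m$ therefore gives $\|(1-\Delta)^{\theta/2}\mu\|_m\le G$. By the Sobolev embedding, $\mu$ has a continuous density $\ell\le CG$. Finally, $L(x,J)=h^\beta\ell(h^{-\alpha}x)$. ∎

The variable $M(J)$ is a measurable function of $X|_J$, since it is the supremum of $|\{t\in J:X_t\in Q\}|/|Q|$ over rational cubes $Q$.

## 3. Proof of Theorem 1

For $n\ge0$ and $0\le k<2^n$, put
$$I_{n,k}=[k2^{-n},(k+1)2^{-n}],\qquad Z_{n,k}=2^{n\beta}M(I_{n,k}),\qquad S_n(p)=\Big(2^{-n}\sum_kZ_{n,k}^p\Big)^{1/p}.$$
The Lemma gives $\sup_n\mathbb E\,S_n(m)^m<\infty$, so $\sum_n(n+1)^{-2}S_n(m)^m$ has finite mean. Hence, on one event of probability one,
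$$S_n(m)\le K_m(n+1)^{2/m}\qquad\text{for all integers }m\ge1,\ n\ge0. \tag{3}$$
We work on this event.

**Joint continuity.** Fix $0<\gamma<\beta$. Since $\max_kZ_{n,k}\le2^{n/m}S_n(m)$, taking $m$ large in (3) gives $\max_kM(I_{n,k})\le K2^{-n\gamma}$.

Continuous occupation densities are nonnegative and additive in the interval. Any interval of length in $(2^{-n-1},2^{-n}]$ is covered by at most two of the $I_{n,k}$. Therefore, for dyadic $s<t$ and all $x$,
$$0\le L(x,t)-L(x,s)\le K(t-s)^\gamma. \tag{4}$$
So $L$ extends to a jointly continuous function satisfying (4) for all $s<t$. The occupation formula passes to the limit, so this extension is the local time.

**Part 1.** For every $x$,
$$\int_0^{1-h}\big(L(x,r+h)-L(x,r)\big)\,dr=\int_{1-h}^1L(x,r)\,dr-\int_0^hL(x,r)\,dr\le h\,M([0,1]).$$
The integrand on the left is nonnegative. Bounding $p-1$ of its powers by (4) gives
$$\sup_x\int_0^{1-h}|L(x,r+h)-L(x,r)|^p\,dr\le Kh^{1+(p-1)\gamma}.$$
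As $\gamma\uparrow\beta$, the exponent $(1+(p-1)\gamma)/p$ tends to $\beta+d\alpha/p$. This proves part 1, and with it (B).

**Part 2.** Let $2^{-n-1}<h\le2^{-n}$ and $r\in I_{n,k}\cap[0,1-h]$. With the convention $Z_{n,2^n}=0$, we have $M([r,r+h])\le2^{-n\beta}(Z_{n,k}+Z_{n,k+1})$. Hence
$$\Phi_p(h)\le4S_n(p)\le4S_n(m)\qquad\text{for all }m\ge p. \tag{5}$$
Taking $m\ge\max(p,q)$ gives the moment bound. Taking $m\ge\max(p,2/\eta)$ and using (3) gives the almost sure bound.

**Part 3.** Let $A\in\mathcal F_{k2^{-n}}$ have positive probability. By the tower property, (2) holds under $\mathbb P(\cdot\mid A)$ for times in $I_{n,k}$, with the same constants. The Lemma gives $\mathbb E[Z_{n,k}^m\mid A]\le C$ for every such $A$. Thus $\mathbb E[Z_{n,k}^m\mid\mathcal F_{k2^{-n}}]\le C$, and
$$S_n(m)^m\le C+N_n,\qquad N_n=2^{-n}\sum_k\Big(Z_{n,k}^m-\mathbb E[Z_{n,k}^m\mid\mathcal F_{k2^{-n}}]\Big).$$
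The summands are martingale differences in $k$, and the Lemma bounds their variances uniformly. So $\mathbb EN_n^2\le C2^{-n}$, which implies $N_n\to0$ almost surely. Hence $\sup_nS_n(m)<\infty$ almost surely for every integer $m$, and (5) gives (A). ∎

Using a law of large numbers on each dyadic level, as in part 3, is the standard route to endpoint Besov regularity of sample paths; see [CKR].

**Example for part 3.** Suppose $X$ has i.i.d. centred Gaussian coordinates with
$$\operatorname{Var}(X^1_t-X^1_s)\le C(t-s)^{2\alpha},\qquad \operatorname{Var}(X^1_t\mid\mathcal F_s)\ge c(t-s)^{2\alpha},$$
as fractional Brownian motion does. Given $\mathcal F_{t_1}$, the vector $(\tau_j^{-\alpha}\Delta_j^1)_{j=2}^m$ is Gaussian. Its covariance matrix has trace at most $Cm$. Its determinant is a product of successive conditional variances, so it is at least $c^{m-1}$. The least eigenvalue is therefore bounded below, which gives the conditional form of (2).

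## 4. Proof of Theorem 2

We damp a fractional Brownian motion on rare, randomly chosen, wide frequency bands. Each band is damped so rarely that the averaged bound (1) survives. Nevertheless, almost every path has infinitely many damped bands, and its local time is too large at the corresponding scales.

### Construction

For $n\ge1$, let
$$h_n=2^{-n^2-n},\qquad a_n=\frac1{w(h_n)\log(n+2)}\in(0,1).$$
Then $a_n^{-1}=O(n^\eta)$ for every $\eta>0$. Take independent variables $\sigma_n$ with
$$\mathbb P(\sigma_n=a_n)=1/n,\qquad\mathbb P(\sigma_n=1)=1-1/n.$$
Set $\sigma(\lambda)=\sigma_n$ for $2^{n^2}\le|\lambda|<2^{(n+1)^2}$, and $\sigma(\lambda)=1$ for $|\lambda|<2$. For every $q>0$,
$$\sup_\lambda\mathbb E\,\sigma(\lambda)^{-q}\le1+\sup_n\frac{a_n^{-q}}n<\infty. \tag{6}$$
By the second Borel–Cantelli lemma, $\mathcal N=\{n:\sigma_n=a_n\}$ is almost surely infinite.

Let $W,W'$ be independent $\mathbb R^d$-valued white noises on $\mathbb R$, independent of $\sigma$. Define
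$$X_t=\int_{\mathbb R}\frac{\sigma(\lambda)}{|\lambda|^{\alpha+1/2}}\Big[(\cos\lambda t-1)\,W(d\lambda)+\sin\lambda t\;W'(d\lambda)\Big].$$
Then $X_0=0$, and given $\sigma$ the process is centred Gaussian.

### Continuity and H

For $0\le u\le h$, we have $|e^{i\lambda u}-1|^2\le\min(4,h^2\lambda^2)$. Substituting $\xi=h\lambda$ gives
$$\mathbb E\big[|X_{r+u}-X_r|^2\mid\sigma\big]\le d\,h^{2\alpha}\int\frac{\min(4,\xi^2)}{|\xi|^{1+2\alpha}}\,\sigma(\xi/h)^2\,d\xi. \tag{7}$$
Since $\sigma\le1$, this is at most $Ch^{2\alpha}$. Conditional Gaussianity gives **H** for every $p_0$. We take the continuous version provided by Kolmogorov's criterion.

### The process is α-LND

We use the classical Fourier duality argument for Gaussian local nondeterminism; compare [P]. Put $F=\sum_jv_j\mathbf 1_{(t_{j-1},t_j]}$. Given $\sigma$, the variable $\sum_jv_j\cdot\Delta_j$ is centred Gaussian with variance
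$$V=\int|\hat F(\lambda)|^2\sigma(\lambda)^2|\lambda|^{1-2\alpha}\,d\lambda .$$
If $\tau_j>0$, then $v_j$ is the average of $F$ over $(t_{j-1},t_j]$. Plancherel's identity therefore gives
$$|v_j|\le\int|\hat F(\lambda)|\min\Big(1,\frac2{\tau_j|\lambda|}\Big)\,d\lambda .$$
By Cauchy–Schwarz and the substitution $\xi=\tau_j\lambda$,
$$\tau_j^{2\alpha}|v_j|^2\le VR_j,\qquad R_j=\int\min(1,4\xi^{-2})\,|\xi|^{2\alpha-1}\,\sigma(\xi/\tau_j)^{-2}\,d\xi .$$
If $\tau_1=0$, the same inequality holds with $R_1=0$.

The weight $\min(1,4\xi^{-2})|\xi|^{2\alpha-1}$ is integrable because $0<\alpha<1$. By Minkowski's inequality and (6), every moment of $R=\sum_{j=1}^mR_j$ is bounded uniformly in the times. With $k=\sum_{j,l}k_{j,l}$, the left side of (1) is
$$\prod_{j,l}\big(\tau_j^\alpha|v_{j,l}|\big)^{k_{j,l}}\;\mathbb E\,e^{-V/2}\le\mathbb E\big[R^{k/2}V^{k/2}e^{-V/2}\big]\le C_k\,\mathbb ER^{k/2}\le C_{m,k}.$$
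Thus $X$ is α-LND, with no restriction on $t_m-t_1$. By Theorem 1, it has a jointly continuous local time.

### The endpoint estimate fails

We have $\sigma(\xi/h_n)=\sigma_n$ for $2^{-n}\le|\xi|<2^{n+1}$. So for $0\le u\le h_n$, (7) gives
$$\mathbb E\big[|X_{r+u}-X_r|^2\mid\sigma\big]\le Ch_n^{2\alpha}\big(\sigma_n^2+2^{-(2-2\alpha)n}+2^{-2\alpha n}\big)\le Ch_n^{2\alpha}\sigma_n^2. \tag{8}$$
The last step uses $\sigma_n\ge a_n\ge c/n$.

For $0\le r\le1/2$, define
$$D_n(r)=\frac1{h_n}\int_0^{h_n}|X_{r+u}-X_r|\,du,\qquad T_n=\frac{2}{\sigma_nh_n^\alpha}\int_0^{1/2}D_n(r)\,dr .$$
These are positive, because the occupation measure has no atoms. By (8), $\mathbb E[T_n\mid\sigma]\le C$. The set $\mathcal N$ is determined by $\sigma$, so Fatou's lemma, applied conditionally on $\sigma$, yields
$$\liminf_{n\to\infty,\ n\in\mathcal N}T_n<\infty\qquad\text{almost surely.} \tag{9}$$

By Markov's inequality in the time variable, the path spends at least half of $[r,r+h_n]$ within distance $2D_n(r)$ of $X_r$. The occupation formula then gives
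$$h_n/2\le(4D_n(r))^d\,M([r,r+h_n]).$$
Divide by $D_n(r)^d$, integrate over $r\in[0,1/2]$, and apply Jensen's inequality to $y\mapsto y^{-d}$:
$$\Phi_1(h_n)\ge c\,h_n^{d\alpha}\int_0^{1/2}D_n(r)^{-d}\,dr\ge c\,(\sigma_nT_n)^{-d}.$$
For $n\in\mathcal N$, we have $\sigma_n^{-d}\ge a_n^{-1}=w(h_n)\log(n+2)$. Hence
$$\frac{\Phi_1(h_n)}{w(h_n)}\ge c\,T_n^{-d}\log(n+2)\qquad(n\in\mathcal N).$$
By (9), the right side is almost surely unbounded. Since $\Phi_p\ge\Phi_1$ for every $p\ge1$, Theorem 2 follows. ∎

## 5. Consequences for the source paper

**Where the original proof fails.** Lemma 3.2 of [BN] recentres the process at time $d_{j,k}=(k-1)2^{-j}$, but its proof still starts the first increment at $t_0=0$. This creates a spurious factor $(k-1)^{-d\alpha}$, on which the later Borel–Cantelli argument depends.

That lemma already fails for one-dimensional Brownian motion. With $q=2$ and $x=0$, it asserts
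$$\mathbb P\Big[\sum_{k=1}^{2^j-1}L\big(X_{d_{j,k}},[d_{j,k},d_{j,k}+2^{1-j}]\big)^2\ge1\Big]\le C2^{-j/2}.$$
By Lévy's identity, each summand has the law of $2^{1-j}\zeta^2$, with $\zeta$ standard normal. Summands whose indices differ by at least two are independent. The sum therefore tends to $2$ in $L^2$, and the probability tends to $1$.

**The irregularity results survive.** Theorem 1.4 of [BN] is deduced there from (A), so it needs a new proof. By (2) with $m=2$ and Fourier inversion, $h^{-\alpha}(X_{r+h}-X_r)$ has a density bounded uniformly in $r$ and small $h$. Its norm therefore has a uniformly bounded moment of order $-1/2$. Put
$$U(h)=2h^{-\alpha}\int_0^{1/2}|X_{r+h}-X_r|\,dr .$$
Jensen's inequality gives $\mathbb E\,U(h)^{-1/2}\le C$. Fatou's lemma then gives $\limsup_nU(2^{-n})>0$ almost surely.

Membership of $X$ in $\mathbf B^{\alpha,0}_{p,\infty}$, for any $p\ge1$, would force $U(h)\to0$. So almost surely $X$ lies in none of these spaces, nor in their subspaces $\mathbf B^\alpha_{p,q}$ with $q<\infty$. This proves Theorem 1.4 and Corollary 1.5 of [BN], now for all $p\ge1$ and without **H**. The applications in Section 4 of [BN] need only these two statements and (B), so they are unaffected by the failure of (A).
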